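# A short proof of Sarkar's theorems on the FDR and FNR of single-step procedures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sarkar showed that, for a stochastically increasing family of dependent test statistics, the false discovery rate (FDR) and the false nondiscovery rate (FNR) of a single-step procedure are monotone in each parameter, and he found their maxima under exchangeability. His proofs use expansions in leave-one-out order statistics. Here both theorems are deduced, under the same hypotheses, from one observation: a function of binary variables with values in $[0,1]$ becomes increasing in any variable once that variable is added to it. No expansion and no outside result is needed. The same argument shows that the false discovery and nondiscovery proportions are stochastically monotone.

## 1. Introduction

The errors made in testing $n$ null hypotheses $H_1,\dots,H_n$ are commonly measured as proportions of the decisions taken. With the counts of Table 1 and the convention $0/0=0$, the false discovery and false nondiscovery proportions are

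$$
Q=\frac{V}{V+S},\qquad N=\frac{T}{T+U}.
$$

The mean of $Q$ is the FDR of Benjamini and Hochberg [1]. The mean of $N$ is the FNR of Genovese and Wasserman [4] and Sarkar [9].

TABLE 1. *Numbers of decisions of each kind*

| | Rejected | Accepted | Total |
|---|---|---|---|
| $H_i$ true | $V$ | $U$ | $n_0$ |
| $H_i$ false | $S$ | $T$ | $n_1$ |
| Total | $R$ | $A$ | $n$ |

Benjamini and Yekutieli [2, Theorem 5.3] studied how the FDR of a step-up procedure responds to stronger alternatives, when the statistics for the true and the false nulls are independent of each other. Roquain and Villers [8] and Blanchard, Dickhaus, Roquain and Villers [3] investigated least favorable configurations for other stepwise procedures. For single-step procedures, Sarkar [10] dispensed with independence. His two main results for a fixed configuration of hypotheses, Theorems 1 and 3 of [10], say that the FDR and the FNR decrease as any parameter moves away from the boundary of its null hypothesis. If the statistics are exchangeable at the boundary point, the maxima are $(n_0/n)P\{R>0\}$ and $(n_1/n)P\{A>0\}$, evaluated at that point.

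The obstacle is that $Q$ and $N$ increase in some statistics and decrease in others, so a stochastic ordering does not apply to them directly. Sarkar overcomes it by deriving two formulas for each error rate, in terms of the joint distribution of one statistic and the order statistics of the rest [10, Lemmas 1 and 2]. We know of no shorter published proof in this generality.

In this article we replace the four formulas by one elementary inequality. The link with Sarkar's proof is that his FDR formulas implicitly express $V-Q$ and $Q+S$ as positive combinations of indicators of increasing events. We observe that these functions are increasing for a reason that requires no computation: one more rejection changes a count by $1$ and a proportion by at most $1$. Adding a linear function to gain monotonicity is itself an old device, used by Newman [7] for associated random variables.

Section 2 gives the assumptions and the inequality. Sections 3 and 4 state the results on the FDR and the FNR. All proofs are in Section 5, and Section 6 contains closing comments.

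## 2. Stochastically increasing families

Let $\mathbf X=(X_1,\dots,X_n)$ have distribution $P_\theta$, where $\theta=(\theta_1,\dots,\theta_n)$ ranges over a product of intervals containing $\theta_0=(\theta_{10},\dots,\theta_{n0})$. We test $H_i:\theta_i\le\theta_{i0}$ against $\theta_i>\theta_{i0}$ for $i\in J=\{1,\dots,n\}$. Vectors are ordered coordinatewise, and monotonicity is meant in the weak sense.

**DEFINITION 1.** We call $\mathbf X$ *stochastically increasing* in $\theta$ if $P_\theta\{\mathbf X\in C\}\le P_{\theta'}\{\mathbf X\in C\}$ whenever $\theta\le\theta'$ and $C$ is an increasing Borel set.

Throughout, we make the two assumptions of [10, Sections 2 and 3]:

- **(A1)** $\mathbf X$ is stochastically increasing in $\theta$.
- **(A2)** The marginal distribution of each $X_i$ depends on $\theta_i$ alone.

Both hold, for instance, in every multivariate location family, whatever the dependence among its coordinates.

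The single-step procedure with critical value $t$ rejects $H_i$ when $X_i\ge t$. Write $Y_i=I\{X_i\ge t\}$, $\mathbf Y=(Y_1,\dots,Y_n)$ and, using (A2), $p_i(\theta_i)=E_\theta Y_i$.

**LEMMA 1.** *Let $K\subseteq J$, and let $g:\{0,1\}^n\to[0,1]$ be increasing in each coordinate belonging to $K$. Then, for $\theta\le\theta'$,*

$$
E_\theta\, g(\mathbf Y)\le E_{\theta'}\,g(\mathbf Y)+\sum_{j\notin K}\bigl[p_j(\theta'_j)-p_j(\theta_j)\bigr]. \tag{2.1}
$$

*In particular, $E_\theta\, g(\mathbf Y)$ is increasing in $\theta_i$ for each $i\in K$.*

## 3. The FDR for a fixed configuration

Fix the index sets $J_0$ and $J_1$ of the true and the false null hypotheses, of sizes $n_0$ and $n_1$. Then $V=\sum_{i\in J_0}Y_i$ and $S=\sum_{i\in J_1}Y_i$. Put $\mathrm{FDR}_\theta=E_\theta Q$. As in [10, (3.2)], the boundary point $\theta_0$ is admitted when maximizing, so the relevant parameter set is

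$$
\Theta^*=\{\theta:\ \theta_i\le\theta_{i0}\text{ for }i\in J_0,\ \ \theta_i\ge\theta_{i0}\text{ for }i\in J_1\}.
$$

**THEOREM 1** (Sarkar [10, Theorem 1]). *$\mathrm{FDR}_\theta$ is increasing in $\theta_i$ for $i\in J_0$ and decreasing in $\theta_i$ for $i\in J_1$. Thus, on $\Theta^*$, it decreases as any $\theta_i$ moves away from $\theta_{i0}$, and it is largest at $\theta_0$. If $\mathbf X$ is exchangeable under $\theta_0$, then*

$$
\sup_{\theta\in\Theta^*}\mathrm{FDR}_\theta=\frac{n_0}{n}P_{\theta_0}\{R>0\}. \tag{3.1}
$$

In the exchangeable case, any $t$ with $P_{\theta_0}\{R>0\}\le\alpha$ therefore controls the FDR at level $n_0\alpha/n$.

**REMARK 1.** Suppose one insists on $\theta_j>\theta_{j0}$ for $j\in J_1$. The supremum is unchanged if each of these $p_j$ is right-continuous at $\theta_{j0}$. Indeed, for $\theta\in\Theta^*$ agreeing with $\theta_0$ on $J_0$, Theorem 1 and (2.1) with $g=Q$ and $K=J_0$ give

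$$
0\le \mathrm{FDR}_{\theta_0}-\mathrm{FDR}_\theta\le\sum_{j\in J_1}\bigl[p_j(\theta_j)-p_j(\theta_{j0})\bigr].
$$

Some such condition is needed for this reading of the supremum. Take $n=2$, $J_0=\{1\}$, $\theta_0=0$ and $X_i=Z_i+\theta_i+I\{\theta_i>0\}$, with independent standard normal $Z_i$. Then $\mathrm{FDR}_\theta=p_1(\theta_1)\{1-p_2(\theta_2)/2\}$, which jumps downward as $\theta_2$ becomes positive.

Lemma 1 does not use the particular form of $Q$. It therefore also covers the exceedance probabilities considered by Lehmann and Romano [6], which are not treated in [10].

**COROLLARY 1.** *For each $\gamma\in[0,1)$, the probability $P_\theta\{Q>\gamma\}$ is increasing in $\theta_i$ for $i\in J_0$ and decreasing in $\theta_i$ for $i\in J_1$. Hence, over $\Theta^*$, $Q$ is stochastically largest at $\theta_0$.*

## 4. The FNR for a fixed configuration

In the same setting, $U=n_0-V$ and $T=n_1-S$. Put $\mathrm{FNR}_\theta=E_\theta N$.

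**THEOREM 2** (Sarkar [10, Theorem 3]). *$\mathrm{FNR}_\theta$ is increasing in $\theta_i$ for $i\in J_0$ and decreasing in $\theta_i$ for $i\in J_1$, so its maximum over $\Theta^*$ is attained at $\theta_0$. If $\mathbf X$ is exchangeable under $\theta_0$, then*

$$
\sup_{\theta\in\Theta^*}\mathrm{FNR}_\theta=\frac{n_1}{n}P_{\theta_0}\{A>0\}. \tag{4.1}
$$

**COROLLARY 2.** *Corollary 1 holds with $N$ in place of $Q$.*

The continuity statement in Remark 1 also holds for the FNR, on taking $g=N$.

## 5. Proofs

**PROOF OF LEMMA 1.** The function

$$
h(\mathbf y)=g(\mathbf y)+\sum_{j\notin K}y_j
$$

is increasing in every coordinate. For coordinates in $K$ this is the hypothesis. Switching any other coordinate from $0$ to $1$ raises the sum by $1$ and lowers $g$ by at most $1$.

Each event $\{h(\mathbf Y)>u\}$ is thus increasing in $\mathbf X$. Applying (A1) and integrating over $u\ge0$ gives $E_\theta h(\mathbf Y)\le E_{\theta'}h(\mathbf Y)$, which is (2.1). The sum in (2.1) vanishes when $\theta$ and $\theta'$ agree outside $K$. □

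**PROOF OF THEOREM 1.** The ratio $Q=V/(V+S)\in[0,1]$ increases with $V$ and decreases with $S$. Lemma 1, applied with $(g,K)=(Q,J_0)$ and with $(g,K)=(1-Q,J_1)$, gives the asserted monotonicity. Moving the coordinates of $\theta\in\Theta^*$ to those of $\theta_0$ one at a time shows that the maximum is at $\theta_0$.

Under exchangeability, the $n$ variables $Y_i/R$ have the same mean at $\theta_0$. Their sum is $I\{R>0\}$, and $Q$ is the sum of $n_0$ of them. This gives (3.1). □

**PROOF OF THEOREM 2.** The ratio $N=T/(T+U)$ also increases with $V$ and decreases with $S$, so the first paragraph of the preceding proof applies to it. Under exchangeability, the $n$ variables $(1-Y_i)/A$ have the same mean at $\theta_0$. Their sum is $I\{A>0\}$, and $N$ is the sum of $n_1$ of them. This gives (4.1). □

**PROOF OF COROLLARIES 1 AND 2.** The indicators $I\{Q>\gamma\}$ and $I\{N>\gamma\}$ increase with $V$ and decrease with $S$. The first paragraph of the proof of Theorem 1 applies to each. □

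## 6. Concluding remarks

The proofs use (A1) and (A2) only through the rejection indicators, so they apply unchanged when each hypothesis has its own critical value. For (3.1) and (4.1), it suffices that the distribution of $\mathbf Y$ under $\theta_0$ be invariant under a transitive group of permutations of $J$, such as the cyclic shifts.

The last assertion of Lemma 1 could also be obtained from the monotone coupling theorem of Strassen [11]; see also Kamae, Krengel and O'Brien [5]. In such a coupling, coordinates with equal marginals coincide almost surely. The argument given here avoids that theorem.

Finally, the bounds for two-step procedures in [10, Theorems 2 and 4] use the single-step theorems only through their statements. They too can therefore be established without Lemmas 1 and 2 of [10]. The mixture-model results of that paper are a separate matter and are not considered here.
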